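\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Covering instability and Ricci curvature]{Covering instability for positive scalar and Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge4$ we construct infinitely many homotopy types of closed non-orientable $n$-manifolds $M$ whose orientation double cover has a metric of positive scalar and nonnegative Ricci curvature, although no closed smooth manifold homotopy equivalent to $M$ has positive scalar curvature. For $n\equiv0,4,5\pmod 8$ the cover has positive Ricci curvature. This extends a theorem of Li and Zhang and answers their question on Ricci curvature in the negative.

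We also obtain covering instability with finite fundamental group for all $n\ge 4$ with $n\not\equiv2\pmod4$. In the remaining dimensions, such an example would contradict the Gromov--Lawson--Rosenberg conjecture for finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature (PSC) passes from a closed non-orientable manifold $M$ to its orientation double cover $\hat M$. Li and Zhang \cite{LZ} proved that the converse holds in dimension $3$. They also proved that it fails for $4\le n\le7$, even if $M$ may be replaced by any manifold homotopy equivalent to it. They asked whether the converse can fail for positive Ricci curvature \cite[Question 1.2]{LZ}. We show that it can, already in dimension $4$, and we remove the upper bound on the dimension.

\begin{theo}\label{theo.main}
For every $n\ge4$ there are infinitely many closed non-orientable smooth $n$-manifolds $M$, no two of them homotopy equivalent, with the following properties.
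\begin{enumerate}
\item $\hat M$ has a PSC metric with $\Ric\ge0$. If $n\equiv0,4,5\pmod8$, then $\hat M$ has a metric with $\Ric>0$.
\item No closed smooth manifold homotopy equivalent to $M$ has a PSC metric.
\end{enumerate}
\end{theo}

The range $n\ge4$ is optimal by \cite[Theorem 5.1]{LZ}. Positive Ricci curvature on $\hat M$ forces $\pi_1(M)$ to be finite. If one asks only for PSC on the cover, finite fundamental groups occur in more dimensions.

\begin{theo}\label{theo.finite}
For every $n\ge4$ with $n\not\equiv2\pmod4$ there are infinitely many closed non-orientable smooth $n$-manifolds $M$, no two of them homotopy equivalent, such that $\pi_1(M)$ is a finite $2$-group, $\hat M$ has a PSC metric, and no closed smooth manifold homotopy equivalent to $M$ has one.
\end{theo}

Several kinds of covering instability were known earlier. B\'erard Bergery \cite{BB}, LeBrun \cite{LeBrun} and Hanke--Kotschick--Wehrheim \cite{HKW} found orientable examples with finite fundamental group. Ruberman--Saveliev \cite[Example 6.4]{RuS} found a non-orientable $4$-manifold with infinite fundamental group. The obstructions in these works depend on the smooth structure. Joachim--Schick \cite{JS} gave a non-orientable $5$-dimensional example using a twisted form of the Schoen--Yau descent, and the obstruction in \cite{LZ} is of the same nature. The descent has recently been carried out for oriented manifolds of all dimensions \cite{BZ,Jia}, and those techniques may well extend the examples of \cite{LZ} beyond dimension $7$. However, the descent needs an infinite fundamental group, so it cannot produce a cover with $\Ric>0$. We use an index obstruction instead, and arrange for it to be homotopy invariant.

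\subsection{A description of the examples}
Let $V$ be a vector bundle of rank $n-1$ or $n-2$ on $M^n$ such that $TM-V$ is spin. A generic section of $V$ vanishes on a spin curve or surface $Z$, which has an invariant $\alpha(Z)\in\ZZ_2$. We look for $M$ with $V$ \emph{flat} and $\alpha(Z)\neq0$.

Without flatness there is a simple example: the adjoint bundle of the Hopf fibration over $S^4=\HH P^1$. It has an analogue over each $\HH P^{j+1}$. We reduce the structure group from $\Sp(1)$ to $\Pin(2)$ and twist by an orientation character. The resulting bordism class can be realized with a finite structure group, because the generalized quaternion groups approximate $\Pin(2)$ at the prime $2$. Surgery then gives $M$. The remaining examples are circle bundles over these manifolds and products with tori.

\subsection{Outline of the proof}
Section \ref{sec.construction} constructs the manifolds. In even dimensions we arrange that $\hat M$ bounds in a twisted framed bordism group. In Section \ref{sec.cover}, Kreck's stable classification \cite{Kreck} identifies $\hat M$, after connected sums, with a sphere bundle over a spherical space form on which some fibers have been surgered. Such manifolds have $\Ric>0$ by Sha--Yang \cite{SY} and Reiser \cite{Reiser}. The strategy of combining a stable classification with Ricci-positive surgery appears in Crowley--Wraith \cite{CW}.

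Section \ref{sec.index} proves the obstruction. It combines the mod $2$ index theorem \cite{AS} with the almost flat bundles of Gromov--Lawson \cite{GL1}. A homotopy equivalence changes the $KO$-fundamental class by a unit, and we show that on $Z$ this unit can be absorbed by a line bundle.

\subsection{Remarks on the remaining dimensions}
One would like to have $\Ric>0$ in Theorem \ref{theo.main} for all $n\ge4$. We do not prove this.

For $n\equiv2\pmod4$ there is a structural difficulty. We show in Section \ref{sec.two} that if $\pi_1(M)$ is finite and $\hat M$ has PSC, then the twisted Dirac index of $M$ vanishes. So the Gromov--Lawson--Rosenberg conjecture for finite groups, which to our knowledge is open, implies that Theorem \ref{theo.finite} gives the exact set of dimensions.

For $n\equiv1,3,7\pmod8$ we do not know whether the covers in Theorem \ref{theo.finite} can have $\Ric>0$. When $n\equiv1\pmod8$ there are simple examples if homotopy invariance is dropped (Remark \ref{rema.exotic}). Thus the question of Li and Zhang has a negative answer for all $n\ge4$ with $n\equiv0,1\pmod4$.

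\section{The construction of $M$}\label{sec.construction}

All manifolds are smooth. For a closed spin manifold $Z$ of dimension $k\in\{1,2\}$, let $\alpha(Z)\in KO_k(\mathrm{pt})=\ZZ_2$ be its $\alpha$-invariant. The circle with its Lie framing has $\alpha=1$, and the product with this circle gives an isomorphism $KO_1(\mathrm{pt})\to KO_2(\mathrm{pt})$.

Let $M^n$ be closed with $n\ge3$. Let $V\to M$ be a vector bundle of rank $n-k$, with a spin structure on $TM-V$. The zero set $Z$ of a transverse section satisfies $TZ\oplus V|_Z\cong TM|_Z$, so it is a spin $k$-manifold. Neither $\alpha(Z)$ nor $[Z]\in H_k(M;\ZZ_2)$ depends on the section.

\begin{defi}
We call $(M,V)$ an \emph{odd pair of defect $k\in\{1,2\}$} if $M$ is connected, $V$ has a flat orthogonal connection, $\alpha(Z)=1$ and $[Z]=0$.
\end{defi}

\begin{lemm}\label{lem.operations}
Let $(M,V)$ be an odd pair of dimension $n\ge4$.
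\begin{enumerate}
\item If $A^n$ is closed, simply connected and spin, then $M\#A$ with the pull-back of $V$ is an odd pair.
\item If the defect is $1$ and $p:M_1\to M$ is a principal circle bundle, then $(M_1,p^*V)$ is an odd pair of defect $2$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), form the sum in a ball on which the section is constant and nonzero. The spin structure extends and $Z$ is unchanged. For (2), we have $TM_1\cong p^*TM\oplus\RR$. The new zero set is $p^{-1}(Z)\cong Z\times S^1$, with the Lie framing on $S^1$. It bounds mod $2$ because $Z$ does.
\end{proof}

Let $G$ be a compact Lie group and $W$ a virtual real representation. We use the same letter for a representation and its associated bundles. A \emph{$(G,W)$-manifold} is a compact manifold $M$ with a map to $BG$ and a stable isomorphism $TM\cong W$, trivial summands being ignored. Let $\Omega_n(G,W)$ be the bordism group of closed $n$-dimensional $(G,W)$-manifolds.

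Put $w=\det W:G\to\{\pm1\}$. If $w$ is nontrivial with kernel $\hat G$, then taking orientation double covers defines a homomorphism
\[
\tr:\Omega_n(G,W)\to\Omega_n(\hat G,W).
\]
Suppose that $V$ is a representation of dimension $n-k$ and that $W-V$ has a spin structure over $BG$. Then $\alpha(Z)$ and the image of $[Z]$ in $H_k(BG;\ZZ_2)$ define homomorphisms on $\Omega_n(G,W)$.

We use the groups $U(1)\subset\Pin(2)=U(1)\cup\mathbf jU(1)\subset\Sp(1)$ and $\Pin(2)\times\{\pm1\}$. If $G$ is $U(1)$, $\Pin(2)$ or $\Pin(2)\times\{\pm1\}$, and $m\geq 2$, let $G_m\subset G$ be the finite $2$-group obtained by replacing $U(1)$ with the $2^m$-th roots of unity. The rational homology $H_*(BG;\QQ^w)$, twisted by $w$, is a quotient of $H_*(BU(1);\QQ)$. In particular it vanishes in odd degrees.

The next lemma is an instance of the discrete approximation of Lie groups at a prime; compare \cite{DW}.

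\begin{lemm}\label{lem.approx}
Let $G$ be one of these three groups, and let $n\geq 2$.
\begin{enumerate}
\item The map $\varinjlim H_*(BG_m;\ZZ_2)\to H_*(BG;\ZZ_2)$ is an isomorphism.
\item If $H_n(BG;\QQ^w)=0$, then every element of $\Omega_n(G,W)$ has an odd multiple that comes from some $\Omega_n(G_m,W)$.
\item If $n$ is even and $x\in\Omega_n(G_m,W)$ maps to zero in $\Omega_n(G,W)$, then an odd multiple of $x$ vanishes in $\Omega_n(G_{m'},W)$ for some $m'\ge m$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $B_\infty$ be the mapping telescope of the spaces $BG_m$. The homotopy fiber of $B_\infty\to BG$ is the telescope of the circles $G/G_m$ along maps of degree $2$. It has the $\ZZ_2$-homology of a point, which proves (1).

The bordism groups are the homotopy groups of the Thom spectra of $-W$. Let $C$ be the cofiber of the map from the Thom spectrum over $B_\infty$ to the one over $BG$. It is bounded below, and its $\ZZ_2$-homology vanishes by (1). Hence multiplication by $2$ is invertible on $\pi_*C$, and the localization of $\pi_*C$ at $2$ is $H_*(C;\QQ)$. The groups $G_m$ are finite and map onto $\pi_0G$, so $H_i(C;\QQ)=H_i(BG;\QQ^w)$ for $i\ge1$. We obtain an exact sequence
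\[
H_{n+1}(BG;\QQ^w)\to\varinjlim\Omega_n(G_m,W)_{(2)}\to\Omega_n(G,W)_{(2)}\to H_n(BG;\QQ^w),
\]
which gives (2) and (3).
\end{proof}

Let $\Sp(1)$ act on $\HH$ by left multiplication and on $\ad=\operatorname{Im}\HH$ by conjugation. Under $\Pin(2)$ we have $\ad=\Lambda\oplus D$, where $\Lambda=\RR\mathbf i$ and $D=\RR\mathbf j\oplus\RR\mathbf k$. Let $L$ be the sign representation of the factor $\{\pm1\}$. We consider three cases, with $j\ge0$ in case A and $j\ge1$ in cases B and C.
\[
\begin{array}{c|c|c|c|c|c}
 & n & k & G & V & W\\ \hline
\mathrm A & 4j+4 & 1 & \Pin(2)\times\{\pm1\} & j\HH\oplus(\ad\otimes L) & (j+2)\HH-\ad+3L\\
\mathrm B & 4j+3 & 1 & \Pin(2) & j\HH\oplus D & (j+2)\HH-\ad-\Lambda\\
\mathrm C & 4j+4 & 2 & \Pin(2) & j\HH\oplus D & (j+2)\HH-\ad-\Lambda
\end{array}
\]
In case A we have $\hat G=\Pin(2)$, and in cases B and C we have $\hat G=U(1)$. In every case, up to trivial summands,
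\begin{equation}\label{eq.What}
W|_{\hat G}=(j+2)\HH-\ad.
\end{equation}

In case A, $W-V$ is defined on $\Sp(1)\times\{\pm1\}$ and is stably trivial on $\{\pm1\}$. Since $B\Sp(1)$ is $3$-connected, $W-V$ is spin, and we fix a spin structure over $B(\Sp(1)\times\{\pm1\})$. Its restriction to $B\Pin(2)$ is a spin structure on $2\HH-2\,\ad$, which we use in cases B and C.

\begin{lemm}\label{lem.seed}
In cases A and B there is a class $y\in\Omega_n(G,W)$ such that $\alpha(Z)=1$, $[Z]=0$ in $H_1(BG;\ZZ_2)$, and $\tr y=0$.
\end{lemm}

\begin{proof}
Consider the principal $\Sp(1)$-bundle $S^{4j+7}\to\HH P^{j+1}$. It gives an isomorphism $T\HH P^{j+1}\oplus\ad\oplus\RR\cong(j+2)\HH$. The last $j$ homogeneous coordinates form a transverse section of $j\HH$ with zero set $\HH P^1=S^4$.

Over $S^4$, the bundle $\ad$ has clutching function $g\mapsto\mathrm{Ad}_g$. Take the constant section $\mathbf i$ over one hemisphere. On the boundary of the other hemisphere it becomes the Hopf map $g\mapsto g\mathbf i\bar g$. The zero set $Z$ of a transverse extension is therefore a framed curve in a $4$-disc that represents the suspension of the Hopf map. Hence $\alpha(Z)=1$. After extending over $\HH P^{j+1}$, we have a transverse section $s$ of $j\HH\oplus\ad$ whose zero set $Z$ lies in a ball $\Delta\subset\HH P^{j+1}$.

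We reduce the structure group as in the Becker--Gottlieb transfer \cite{BG}. The projection $p:S^{4j+7}/\Pin(2)\to\HH P^{j+1}$ is an $\RR P^2$-bundle. Choose a vertical vector field that is transverse to zero and that, in a trivialization over $\Delta$, is a fixed vector field on $\RR P^2$ with exactly one zero. Its zero set $Y$ maps to $B\Pin(2)$, and $TY\cong p^*T\HH P^{j+1}$ stably. Moreover $p|_Y$ is a diffeomorphism over $\Delta$. So the zero set of $p^*s$ on $Y$ is a copy of $Z$ in a ball, with $\alpha=1$.

In case A, let $y=[Y]$, with the trivial $\{\pm1\}$-bundle. The double cover consists of two copies of $Y$. Their structures differ by the automorphism $-1$ of the three-dimensional summand $3L$. This automorphism has determinant $-1$, so $\tr y=[Y]-[Y]=0$.

In case B, perturb $p^*s$ so that its $\Lambda$-component is also transverse. Let $Y_1\subset Y$ be the zero set of this component, and put $y=[Y_1]$. The other components form a section of $j\HH\oplus D$ on $Y_1$ with the same spin zero set $Z$. The double cover of $Y_1$ is the boundary of a tubular neighborhood of $Y_1$ in $Y$. On the complement of this neighborhood, the section trivializes $\Lambda$ and so reduces the structure group to $U(1)$. This complement is a null-bordism of $\tr y$.
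\end{proof}

\begin{prop}\label{prop.M}
In each of the three cases there are an integer $m$ and a closed $(G_m,W)$-manifold $M^n$ such that:
\begin{enumerate}
\item The map $M\to BG_m$ is $\lfloor n/2\rfloor$-connected. In particular $\pi_1(M)=G_m$, and $M$ is non-orientable.
\item $(M,V)$ is an odd pair of defect $k$.
\item In cases A and C, $[\hat M]=0$ in $\Omega_n(\hat G_m,W)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $H_n(BG;\QQ^w)=0$ in case A, because $w$ is nontrivial on the direct factor $\{\pm1\}$. The same holds in case B, because $n$ is odd. By Lemma \ref{lem.approx}(2), an odd multiple of $y$ comes from a class $x\in\Omega_n(G_m,W)$, and $\alpha(Z)=1$ for $x$. By Lemma \ref{lem.approx}(1), we may increase $m$ so that $[Z]=0$ in $H_1(BG_m;\ZZ_2)$.

In case C, let $x$ be the product of the class from case B with the Lie framed circle. Again $\alpha(Z)=1$. Also $[Z]=0$ in $H_2(BG_m;\ZZ_2)$, since the map from $Z$ to $BG_m$ factors through a curve.

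In cases A and C, $n$ is even and $\tr x$ maps to zero in $\Omega_n(\hat G,W)$. Apply Lemma \ref{lem.approx}(3) to $\hat G$. After increasing $m$ and passing to an odd multiple of $x$, we have $\tr x=0$.

By surgery below the middle dimension \cite[Corollary 1]{Kreck}, $x$ has a representative $M$ satisfying (1). The bundle $V$ is flat because $G_m$ is finite. Finally $\lfloor n/2\rfloor>k$, so $H_k(M;\ZZ_2)\cong H_k(BG_m;\ZZ_2)$, and (2) follows.
\end{proof}

\section{Positive curvature on the double cover}\label{sec.cover}

Let $M$ be given by Proposition \ref{prop.M}. In cases A and C, put $q=n/2=2j+2$ and
\[
M_t=M\#t(S^q\times S^q).
\]

\begin{prop}\label{prop.ricci}
Suppose that we are in case C, or in case A with $j$ even. For all large $t$, the orientation double covers of $M_t$ and of $M_t\#(S^q\times\CC P^{q/2})$ have metrics with $\Ric>0$.
\end{prop}

We first find a model for the lower half of $\hat M$.

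\begin{lemm}\label{lem.model}
Under these assumptions there are a spherical space form $X=S^{q+1}/\hat G_m$ and an oriented vector bundle $E\to X$ of rank $q$ such that $TX\oplus E\cong W$ stably. If $q=2$, then $E$ is trivial.
\end{lemm}

\begin{proof}
In case C, let $\CC_a$ be the representation of $U(1)$ of weight $a$. By \eqref{eq.What}, $W=(2j+4)\CC_1-\CC_2$ on $\hat G$. Take the unit sphere in $(j+2)\CC_1$, so that $TX\oplus\RR=(j+2)\CC_1$. Let $E$ be the kernel of the surjection $(j+2)\CC_1\to\CC_2$ given at the point $x$ by $v\mapsto\sum v_ax_a$.

In case A, write $j=2i$. Take the unit sphere in $(i+1)\HH$, so that $TX\oplus\RR=(i+1)\HH$. Let $E$ be the sum of $\RR$ and the kernel of the surjection $(i+1)\HH\to\ad$ given at $x$ by $v\mapsto\operatorname{Im}\sum v_a\bar x_a$. It has rank $4i+2=q$. For $i=0$ the kernel is spanned by $x$.
\end{proof}

For $l\ge1$, let $X_l$ be the complement of $l$ disjoint open balls in $X$. Let $H_l$ be the disc bundle of $E$ over $X_l$. Its boundary is
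\[
N_l=S(E)|_{X_l}\cup\coprod_l\,(S^q\times D^q).
\]
Removing one more ball replaces $X_l$ by its boundary connected sum with $S^q\times[0,1]$, over which $E$ is trivial. Hence
\begin{equation}\label{eq.stab}
N_{l+1}\cong N_l\#(S^q\times S^q).
\end{equation}
The new summand is $S^q\times\partial([0,1]\times D^q)$, and it contains the new copy of $S^q\times D^q$. Replacing this $D^q$ by a punctured $\CC P^{q/2}$ turns the summand into $S^q\times\CC P^{q/2}$.

\begin{lemm}\label{lem.stable}
For all large $t$, the manifold $\hat M_t$ is diffeomorphic to some $N_l$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem.model}, $H_1$ is a $(\hat G_m,W)$-manifold. It has dimension $2q+1$ and handles of index at most $q$, so $N_1\to H_1$ is $q$-connected. Its universal cover is homotopy equivalent to a punctured $S^{q+1}$, so $H_1\to B\hat G_m$ is also $q$-connected.

Thus $N_1$ and $\hat M$ are both null-bordant $(\hat G_m,W)$-manifolds with $q$-connected maps to $B\hat G_m$. In Kreck's terminology, they have the same normal $(q-1)$-type and bordant normal $(q-1)$-smoothings. By \cite[Theorem C]{Kreck}, two such $2q$-manifolds with equal Euler characteristics become diffeomorphic after connected sum with copies of $S^q\times S^q$.

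Both Euler characteristics are even, since both manifolds bound. As $q$ is even, each sum with $S^q\times S^q$ adds $2$, so we can first make them equal. It follows that
\[
\hat M\#a(S^q\times S^q)\cong N_1\#b(S^q\times S^q)
\]
for some $a,b\ge0$. Since $\hat M_t\cong\hat M\#2t(S^q\times S^q)$, the lemma follows from \eqref{eq.stab} when $2t\ge a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.ricci}]
The manifold $S^q\times\CC P^{q/2}$ has an orientation-reversing diffeomorphism. So it suffices to find Ricci-positive metrics on $N_l$ and on $N_l\#2(S^q\times\CC P^{q/2})$ for all $l\ge1$.

Suppose $q\ge4$. By the description following \eqref{eq.stab}, both manifolds bound star-shaped plumbings. The central piece is the disc bundle of $E$ over $X$, and the other pieces are trivial $D^{q+1}$-bundles over $S^q$ or $\CC P^{q/2}$. Reiser \cite[Theorem B(1)]{Reiser} proves that the boundary of a plumbing along a tree has $\Ric>0$ under the following conditions: all bases have dimension at least $3$, one base has $\Ric>0$, and the others have core metrics. Spheres and complex projective spaces have core metrics \cite{Burdick}, so this theorem applies.

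Suppose $q=2$. Then $\CC P^{q/2}=S^2$, so we only need to treat
\[
N_l=(X_l\times S^1)\cup\coprod_l(S^2\times D^2).
\]
This is the surgery of Sha--Yang \cite{SY}, and we include a short argument. Give $X$ constant curvature $4$. Remove $l$ disjoint geodesic balls whose boundaries are round spheres of a small radius $\rho$. Put
\[
F(r)=1-\frac{5\rho^3}{2r}-r^2.
\]
This function increases on $(0,\rho]$, and $F(\rho)=1-\frac72\rho^2>0$. So it has a unique zero $r_0<\rho$. For a suitable period of $\theta$, the Schwarzschild--de Sitter metric
\[
F\,d\theta^2+F^{-1}dr^2+r^2g_{S^2},\qquad r_0\le r\le\rho,
\]
is a smooth metric on $S^2\times D^2$ with $\Ric=3g$. The principal curvatures of its boundary are $\rho^{-1}\sqrt{1-7\rho^2/2}$ along $S^2$ and $F'(\rho)/(2\sqrt{F(\rho)})>0$ along the circle.

Solve $\Delta u=-1$ on $X_l$ with $u=0$ on $\partial X_l$, and put $f=\sqrt{F(\rho)}\,(1+\delta u)$. The metric $g_X+f^2d\theta^2$ on $X_l\times S^1$ has Ricci tensor $\Ric_X-f^{-1}\nabla^2f$ along $X_l$ and Ricci curvature $-f^{-1}\Delta f$ along $S^1$. Both are positive for small $\delta>0$. The principal curvatures of its boundary are $-\rho^{-1}\sqrt{1-4\rho^2}$ along $S^2$ and $O(\delta)$ along the circle.

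The boundaries of the pieces are isometric. For small $\delta$, the sum of their second fundamental forms is positive definite. These are the hypotheses of Perelman's gluing theorem \cite[Section 4]{Perelman}, which gives a metric with $\Ric>0$ on $N_l$.
\end{proof}

In the other cases we obtain positive scalar curvature.

\begin{lemm}\label{lem.psc}
In case B, and in case A with $j\ge1$, the manifold $\hat M$ has a PSC metric.
\end{lemm}

\begin{proof}
In case A, $\hat M$ has dimension at least $5$ and a null-bordant normal $1$-smoothing. Such a manifold has PSC by the surgery theorem \cite{GL2}; see \cite[Corollary 2]{Kreck}.

In case B, $\hat M$ is spin by \eqref{eq.What}, it has cyclic fundamental group $\pi$, and its dimension is $4j+3\ge7$. By Botvinnik--Gilkey--Stolz \cite{BGS}, a closed spin manifold of dimension $n\ge5$ with finite cyclic fundamental group has PSC if its index in $KO_n(\RR[\pi])$ vanishes. The algebra $\RR[\pi]$ is a product of copies of $\RR$ and $\CC$, so this group is zero for $n\equiv3\pmod4$.
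\end{proof}

\section{A homotopy invariant index obstruction}\label{sec.index}

The nonexistence statements all come from the following result.

\begin{theo}\label{theo.index}
If $(M,V)$ is an odd pair and $l\ge0$, then no closed smooth manifold homotopy equivalent to $M\times\TT^l$ has a PSC metric.
\end{theo}

\begin{rema}
Flatness is essential here. The pair $(S^4,\ad)$ from Lemma \ref{lem.seed} satisfies all the other conditions.
\end{rema}

\begin{proof}[Proof of Theorems \ref{theo.main} and \ref{theo.finite} assuming Theorem \ref{theo.index}]
By Lemma \ref{lem.operations}, each manifold below underlies an odd pair or is the product of such a manifold with a torus. So nothing in its homotopy type has PSC. It remains to check the curvature of the covers and to distinguish the homotopy types.

\emph{Dimensions $n\equiv0\pmod4$.} Take $M_t$ from case A if $n=4$, and from case C if $n\ge8$. For large $t$ the cover has $\Ric>0$ by Proposition \ref{prop.ricci}. The Betti numbers $b_q(M_t)$ tend to infinity.

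\emph{Dimensions $n\equiv1\pmod4$.} Take $M_t$ from case A in dimension $n-1=2q$, with $t$ large. Let
\[
A=\begin{cases}S^q\times\CC P^{q/2}&\text{if }q\equiv2\pmod4,\\ S^2\times S^{2q-2}&\text{if }q\equiv0\pmod4.\end{cases}
\]
In both cases $A$ is spin. Choose $e\in H^2(M_t\#A;\ZZ)$ taking the value $1$ on a $2$-sphere in $A$. Let $P_t\to M_t\#A$ be the principal circle bundle with Euler class $e$. Its fiber is null-homotopic, so $\pi_1(P_t)=G_m$. The Gysin sequence gives
\[
b_q(P_t)\ge b_q(M_t\#A)-b_{q-2}(M_t\#A),
\]
which tends to infinity.

The cover $\hat P_t$ is a principal circle bundle over the orientation double cover of $M_t\#A$. If $q\equiv0\pmod4$, the base has PSC by Lemma \ref{lem.psc} and \cite{GL2}. A connection metric with short fibers then has PSC. If $q\equiv2\pmod4$, that is, if $n\equiv5\pmod8$, the base has $\Ric>0$ by Proposition \ref{prop.ricci}. By Gilkey--Park--Tuschmann \cite{GPT}, a principal bundle with compact connected structure group over a closed Ricci-positive manifold has $\Ric>0$ if its total space has finite fundamental group. Hence $\hat P_t$ has $\Ric>0$.

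\emph{Dimensions $n\equiv3\pmod4$.} Take $M\#t(S^2\times S^{n-2})$, with $M$ from case B. The cover has PSC by Lemma \ref{lem.psc} and \cite{GL2}, and $b_2$ tends to infinity.

This proves Theorem \ref{theo.finite}, and Theorem \ref{theo.main} for $n\equiv0,4,5\pmod8$. For any other $n\ge4$, take $M_t\times\TT^{n-4}$, where $M_t$ is the $4$-dimensional example. The product metric on $\hat M_t\times\TT^{n-4}$ has PSC and $\Ric\ge0$, and $b_2$ tends to infinity.
\end{proof}

We now prove Theorem \ref{theo.index}. Suppose that $h:M'\to M\times\TT^l$ is a smooth homotopy equivalence and that $g$ is a PSC metric on $M'$. After multiplying both manifolds by a flat torus, we may assume that $l$ is a positive multiple of $8$.

Let $r$ be the rank of $V$, and regard $V$ as a bundle over $M\times\TT^l$. The bundle $U=V^{\oplus8}$ is flat and spin; fix a spin structure on it. Let $\bar U$ and $P$ be the fiberwise one-point compactifications of $U$ and $V^{\oplus7}$. They are flat sphere bundles, and the last seven summands of $U$ define an inclusion $P\subset\bar U$. We identify $M\times\TT^l$ with the zero section of $P$. Stably,
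\[
TP\cong(TM-V)+U.
\]
So $P$ is a closed connected spin manifold, of dimension $k+8r+l$. Write $[P]$ for its $KO$-fundamental class.

Let $\tau\in KO(P)$ be the restriction of the Atiyah--Bott--Shapiro Thom class \cite{ABS} of $U$, viewed as a class on $\bar U$. Fix a smooth map $c:\TT^l\to S^l$ that collapses the complement of a ball centered at a point $o$. Let $\beta\in KO(P)$ be the pull-back under $c$ of the Bott generator of $\widetilde{KO}(S^l)$. We regard $Z$ as the submanifold $Z\times\{o\}$ of $P$, and we identify $KO_{k+8r+l}(\mathrm{pt})$ with $KO_k(\mathrm{pt})$.

\begin{lemm}\label{lem.localize}
For every $\xi\in KO(P)$ we have $\langle\tau\beta\xi,[P]\rangle=\langle\xi|_Z,[Z]\rangle$.
\end{lemm}

\begin{proof}
Let $s$ be the section of $V$ that defines $Z$. The inclusion $P\subset\bar U$ is fiberwise homotopic to the map given by $v\mapsto(s,v)$ and $\infty\mapsto\infty$. This map is transverse to the zero section, with preimage $Z\times\TT^l$. Therefore $\tau\beta$ is the Thom class of the normal bundle $U\oplus\RR^l$ of $Z$ in $P$, extended by zero. The spin structures on $P$ and on this normal bundle induce the given one on $Z$. Hence $\tau\beta\cap[P]$ is the image of the $KO$-fundamental class of $Z$.
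\end{proof}

Let $P'=h^*P$, and let $\bar h:P'\to P$ be the induced homotopy equivalence. Stiefel--Whitney classes are homotopy invariant, so $P'$ is spin. Fix a spin structure on it.

\begin{lemm}\label{lem.vanish}
After replacing $M'$ by a suitable finite cover, which is again homotopy equivalent to $M\times\TT^l$, we have
\[
\langle\tau\beta\ell,\bar h_*[P']\rangle=0
\]
for every real line bundle $\ell$ pulled back from $M\times\TT^l$.
\end{lemm}

\begin{proof}
Write the Bott generator as $[B_1]-[B_0]$, where $B_0,B_1$ are Euclidean bundles with connection on $S^l$. Pull back $h$ along the self-covering of $M\times\TT^l$ that multiplies the torus coordinates by $N$, and lift $g$. The lower bound for the scalar curvature is unchanged, while the map $M'\to\TT^l$ now has Lipschitz constant $O(1/N)$. So the pull-backs of the $B_i$ have curvature $O(N^{-2})$.

Since $P'\to M'$ is flat, it has a metric that is locally the product of $g$ with a round sphere of radius $\lambda$. Its scalar curvature is at least $\min R_g>0$.

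The Thom class is represented by a difference of $\mathrm{Spin}(8r)$-equivariant Euclidean bundles on $S^{8r}$, to which we give invariant connections. The principal spin bundle of $U$ is flat, since it is a double cover of a flat bundle. Hence $\bar h^*\tau=[E_1]-[E_0]$, where each $E_i$ is locally pulled back, with its connection, from a fixed bundle on the fiber sphere. Its curvature is $O(\lambda^{-2})$, uniformly in $N$.

The bundle $\ell$ is flat. For $N$ and $\lambda$ large, the Lichnerowicz formula shows that the Clifford-linear Dirac operator of $P'$ twisted by $E_i\otimes B_{i'}\otimes\ell$ is invertible for all $i,i'$ and $\ell$. By the Clifford-linear index theorem (\cite{AS}, \cite[Chapter III, \S16]{LM}), its index is the pairing of the twisting bundle with $[P']$. The lemma follows by taking the alternating sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.index}]
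By Poincar\'e duality, $\bar h_*[P']=u\cap[P]$ for some $u\in KO(P)$. Cap product with $\bar h_*[P']$ is an isomorphism, because $\bar h$ is a homotopy equivalence. So $u$ is a unit, and its virtual rank is $\pm1$.

Let $\ell=\det(u|_{M\times\TT^l})$ and $\xi=u\ell$. Over $M\times\TT^l$, the class $\xi$ has rank $\pm1$ and $w_1(\xi)=0$. Lemmas \ref{lem.localize} and \ref{lem.vanish} give
\[
\langle\xi|_Z,[Z]\rangle=\langle\tau\beta\ell u,[P]\rangle=0.
\]

If $k=1$, then $\xi|_Z=\pm1$, so the left side is $\alpha(Z)$. If $k=2$, then on each component of $Z$ the class $\xi\mp1$ is pulled back by a degree-one map from $\widetilde{KO}(S^2)=\ZZ_2$, and it is detected by $w_2$. The left side is then $\alpha(Z)+\langle w_2(\xi),[Z]\rangle$. The second term vanishes because $Z$ bounds mod $2$ in $M$. In both cases $\alpha(Z)=0$, a contradiction.
\end{proof}

\begin{rema}\label{rema.exotic}
Let $n\equiv1\pmod8$ with $n\ge9$, and let $\Sigma^n$ be a homotopy sphere with $\alpha(\Sigma)\ne0$ \cite{Hitchin}. Put $M_0=\RR P^2\times S^{n-2}$ and $M=M_0\#\Sigma$. Then
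\[
\hat M\cong(S^2\times S^{n-2})\#\Sigma\#(-\Sigma)\cong S^2\times S^{n-2}
\]
has $\Ric>0$. The $\Pin^-$ index discussed in \cite{BR} shows that $M$ has no PSC metric. Indeed, the flat circle bundle $S(\det TM\oplus\RR)$ is spin. It is spin bordant to the union of the corresponding bundle over $M_0$, which has PSC, and $\Sigma\times S^1$ with the Lie framing on $S^1$. So its $\alpha$-invariant is nonzero, whereas a PSC metric on $M$ would induce one on it. This obstruction depends on the smooth structure.
\end{rema}

\section{The case $n\equiv2\pmod4$}\label{sec.two}

Let $M^n$ be closed, connected and non-orientable, with finite fundamental group and spin universal cover. The Dirac obstruction to PSC on $M$ is Stolz's twisted version of the Rosenberg index \cite{RS}, which we recall.

Let $K$ be the kernel of the $Cl_n$-linear Dirac operator on the universal cover. It has a grading operator $\epsilon$ and odd skew-adjoint Clifford generators $e_1,\dots,e_n$. Lifts of deck transformations act orthogonally on $K$. The orientation-preserving ones are even and commute with the $e_i$. The orientation-reversing ones are odd and anticommute with the $e_i$. The twisted index of $M$ is the Atiyah--Bott--Shapiro class of this graded module.

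This class vanishes if and only if there is an invertible odd skew-adjoint operator $J$ on $K$ that anticommutes with the $e_i$, commutes with the even lifts, and anticommutes with the odd lifts. The index of $\hat M$ is described in the same way, using only the even lifts.

\begin{theo}\label{theo.two}
If $n\equiv2\pmod4$ and $\hat M$ has a PSC metric, then the twisted index of $M$ vanishes.
\end{theo}

\begin{proof}
Let $\mathcal J$ be the vector space of odd skew-adjoint operators on $K$ that anticommute with the $e_i$ and commute with the even lifts. The index of $\hat M$ vanishes, so $\mathcal J$ contains an invertible element.

Put $I=\epsilon e_1\cdots e_n$. Since $n\equiv2\pmod4$, this is an even orthogonal complex structure on $K$. It commutes with the $e_i$ and with the even lifts. It anticommutes with the odd lifts and with every $J\in\mathcal J$. Hence left multiplication by $I$ makes $\mathcal J$ a complex vector space.

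Fix an odd lift $\gamma$ and define $\sigma(J)=-\gamma J\gamma^{-1}$. This map preserves $\mathcal J$ and is antilinear. It is an involution because $\gamma^2$ is even. So its fixed set is a real form of $\mathcal J$.

Choose a complex conjugation $\kappa$ on $(K,I)$. Each $J\kappa$ is complex linear, and $J\mapsto\det_{\CC}(J\kappa)$ is a nonzero complex polynomial on $\mathcal J$. Such a polynomial cannot vanish identically on a real form. Thus some invertible $J$ is fixed by $\sigma$. This $J$ anticommutes with $\gamma$, and hence with all odd lifts.
\end{proof}

In its general form, the Gromov--Lawson--Rosenberg conjecture for finite fundamental groups predicts that a closed connected manifold of dimension at least $5$ has PSC whenever its universal cover is non-spin or its twisted index vanishes; see \cite{RS,Stolz}. By Theorem \ref{theo.two}, an example as in Theorem \ref{theo.finite} of dimension $n\equiv2\pmod4$, $n\geq 6$, would disprove this conjecture. The same is true of any example in such a dimension for which $\hat M$ has $\Ric>0$ and $M$ has no PSC metric.

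\end{document}
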